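# A short proof of identifiability for decompositions of polynomial maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comon, Qi and Usevich bounded the ranks for which a polynomial map has a unique decomposition into ridge polynomials, and proved a corresponding theorem for all Veronese scrolls. Their proof rests on the Alexander–Hirschowitz theorem and on later results about Veronese varieties, some of them computer-assisted. We prove their theorem from first principles, in a slightly larger range. A single induction on forms with nodes replaces all of these inputs, and every step can be checked by hand.

## 1. Introduction: polynomial decompositions

### 1.1. Notation

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and put $V=\mathbb K^m$, $W=\mathbb K^n$. The space $S^dV$ of symmetric tensors has dimension $N_{m,d}=\binom{m+d-1}{d}$. Standard basis vectors are denoted by $e_i$. A *form* is a homogeneous polynomial. We write $\nabla F$ for its differential and $H_F$ for its Hessian. *General* means outside a proper algebraic subset.

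### 1.2. Model and examples

A decoupled representation [12] of a polynomial map $f:V\to W$ with $f(0)=0$ is an expression

$$f(u)=\sum_{i=1}^r w_i\,g_i(v_i^{\top}u),\qquad g_i(t)=c_{1,i}t+\dots+c_{d,i}t^d. \tag{1}$$

For $n=1$ this is a sum of ridge functions. If every $g_i$ is a multiple of $t^d$, it is a simultaneous Waring decomposition.

### 1.3. Goals and previous works

We ask when the terms of (1) are determined by $f$. Comon, Qi and Usevich [11, §5.1] gave a bound on $r$ by reducing to the part of highest degree. For that part they use two groups of results.

- For $n=1$, they use the theorem of Chiantini, Ottaviani and Vannieuwenhoven [10] on symmetric tensors.
- For $n>1$, they use a lemma of Bocci, Chiantini and Ottaviani [4] and results on weak defectivity [3, 8, 14].

Both routes depend on the Alexander–Hirschowitz theorem [2], for which shorter proofs are given in [5, 6, 15]. The treatments of cubics in [5] and [10] are nested inductions with base cases checked by computer. More recent general criteria [13, 16] do not reach the whole range of [11]: for $n=1$ they miss at least the last subgeneric rank.

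### 1.4. Contribution and structure of this paper

We prove the identifiability theorem of [11] without assuming any of these results. The tools are linear algebra, dimension counts and the implicit function theorem. The theorem contains the identifiability statement of [10] as a special case, so that statement is reproved too. We do not treat the results of [11] on generic ranks.

Several ideas are borrowed:

- the reduction to the highest degree [11];
- the splitting into $n$ groups of points [4] and the use of Hessians [7, 9];
- Terracini's second lemma (see [5]), of which Lemma 4.1(b) is an infinitesimal version;
- the specialization of cubics to codimension three [5];
- the differential Horace method [1, 2, 6], and the use of a hyperplane to produce nodes [3, 14].

The simplification has two sources. For cubics, explicit forms make the interpolation matrix block triangular. In higher degree, we carry a node through the Horace step, so that nodes and independence of conditions are proved together.

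Section 2 gives definitions, Section 3 states the results, and Section 4 contains the proofs.

## 2. Veronese scrolls and singular forms

### 2.1. Uniqueness and identifiability

For $\mathbf a=(a_1,\dots,a_q)$ with $1\le a_1\le\dots\le a_q=d$, let

$$\widehat Y_{\mathbf a}=\{(c_1\,w\otimes v^{a_1},\dots,c_q\,w\otimes v^{a_q}) : v\in V,\ w\in W,\ c_j\in\mathbb K\}.$$

The terms of (1) are the elements of $\widehat Y_{(1,\dots,d)}$.

**Definition 2.1.** $\widehat Y_{\mathbf a}$ is *$r$-identifiable* if, for general parameters, a sum of $r$ of its elements has no other expression as such a sum, apart from reordering. Zero summands are allowed, so shorter expressions are excluded as well.

This is the parameter-space form of the definition in [11, §3.1].

### 2.2. Forms with assigned singular points

For a tuple $P=(p_1,\dots,p_k)$ of nonzero vectors in $\mathbb C^m$, let $K_d(P)$ be the space of forms of degree $d$ with $\nabla F(p_i)=0$ for all $i$. Let $\delta(m,d,k)$ be the minimum of $\dim K_d(P)$. It is attained for general $P$ and is at least $N_{m,d}-mk$.

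If $\nabla F(p)=0$, then $H_F(p)p=0$. We say that $F$ has a *node* at $p$ if the kernel of $H_F(p)$ is exactly $\mathbb Cp$.

**Definition 2.2.** The triple $(m,d,k)$ is *regular* if $\delta(m,d,k)=N_{m,d}-mk$. It is *nodal* if, for general $P$, some $F\in K_d(P)$ has a node at every $p_i$.

Both properties pass to smaller $k$. Put
$$\mathcal E=\{(3,6,9),\ (4,4,8),\ (6,3,9)\}.$$

## 3. Main results

### 3.1. Identifiability of Veronese scrolls and polynomial decompositions

Let $m\ge2$, $n\ge1$ and $d\ge3$. Call an integer $k\ge1$ *admissible* if

$$k(m+n-1)<N_{m,d}\quad\text{and}\quad(m,d,k)\notin\mathcal E.$$

For $n\ge2$ the first condition implies the second.

**Theorem 3.1.** Let $k$ be admissible. Over $\mathbb R$ and over $\mathbb C$:

1. $\widehat Y_{\mathbf a}$ is $r$-identifiable for $r\le n\min(k,N_{m,a_1})$.
2. $\widehat Y_{\mathbf a}$ is not $r$-identifiable for $r>nN_{m,a_1}$. This part does not need $k$.

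**Corollary 3.2.** The model (1) is $r$-identifiable for $r\le n\min(k,m)$, and is not $r$-identifiable for $r>mn$.

The statements of [11] are the case $k=\lceil r_5\rceil-1$. Their number $r_5$ is at most $N_{m,d}/(m+n-1)$, and for $n=1$ it is lowered by one in the three cases of $\mathcal E$. So their $k$ is admissible whenever it is positive. Their further restriction $k<N_{m,3}/m-(m-2)/3$, for $d=3$ and $n>1$, is not needed.

### 3.2. Nodes at general points

**Theorem 3.3.** Let $m\ge2$, $d\ge3$ and $mk<N_{m,d}$. Then $(m,d,k)$ is regular. It is nodal unless it belongs to $\mathcal E$.

For cubics this produces a single form with nodes, whereas [10] controls only the common singular locus of $K_3(P)$.

**Remark 3.4.** Corollary 3.2 uses Theorem 3.3 only for $k\le m$, where it is immediate from Lemma 4.1. For $m\ge3$, take $p_i=e_i$ and the form
$$\sum_i x_i^{d-2}\sum_{j<l,\ j,l\ne i}x_jx_l .$$
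For $m=2$, prescribe double roots. Thus Sections 4.1 and 4.2 alone prove the corollary.

## 4. Proofs

We work over $\mathbb C$ unless stated otherwise.

### 4.1. Basic results on general points

**Lemma 4.1.**

(a) If $\dim K_d(P)=\delta(m,d,k)$ and some $F\in K_d(P)$ has a node at one point of $P$, then $(m,d,k)$ is nodal.

(b) A nodal triple is regular.

*Proof.* (a) The spaces $K_d(P)$ of minimal dimension form a vector bundle over a Zariski-open set of tuples. So a node at that point persists for general $P$. By symmetry the same holds at each point, and a general member of $K_d(P)$ has all $k$ nodes.

(b) Take $P$ general and $F\in K_d(P)$ with $k$ nodes. Move $p_i$ to $p_i+tz$, and extend $F$ to a holomorphic section $F_t$ of the bundle. Differentiating at $t=0$ gives
$$\nabla\dot F(p_i)=-H_F(p_i)z,\qquad \nabla\dot F(p_j)=0\quad(j\ne i).$$
So the image of $G\mapsto(\nabla G(p_i))_i$ contains $\bigoplus_i p_i^\perp$. Modulo this subspace, Euler's identity identifies the map with $G\mapsto(G(p_i))_i$. Evaluation at $k$ general points has maximal rank and kills $F\neq0$, so it is onto. ∎

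**Lemma 4.2.** Let $L$ be a space of forms of one positive degree.

(a) Vanishing at $s$ general points imposes $\min(s,\dim L)$ conditions on $L$. If $s<\dim L$, the resulting subspace meets any prescribed nonempty Zariski-open set $\Omega\subset L$.

(b) Being singular at a general point imposes at least $\min(2,\dim L)$ conditions on $L$.

*Proof.* The first claim is clear. The ratio of two independent forms is nonconstant, so their differentials at a general point are independent. This gives (b). It also shows that, when $\dim L\ge2$, single points define infinitely many hyperplanes of $L$. Only finitely many hyperplanes can miss $\Omega$. Now use induction on $s$ and the openness of the condition. ∎

### 4.2. From nodes to identifiability

*Proof of Theorem 3.1, assuming Theorem 3.3.* Let $X=\{w\otimes v^d\}$. At $x=w\otimes v^d\ne0$ it is smooth of dimension $m+n-1$, with tangent space
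$$T_x=W\otimes v^d+w\otimes v^{d-1}V.$$
A linear functional on $W\otimes S^dV$ is a polynomial $\Phi(v,w)=\sum_j w^{(j)}F_j(v)$, where the $w^{(j)}$ are the coordinates of $w$. It annihilates $T_x$ exactly when $(v,w)$ is a critical point of $\Phi$.

Call a tuple of nonzero elements $x_i=w_i\otimes v_i^d$ *rigid* if:

- **(R1)** the sum $T=\sum_i T_{x_i}$ is direct;
- **(R2)** for each $i$, the Hessians at $(v_i,w_i)$ of all $\Phi\in T^\perp$ have common kernel $\mathbb Cv_i\times\mathbb Cw_i$.

The common kernel always contains this plane. So rigidity is Zariski-open and passes to subtuples.

*Step 1: rigid $r$-tuples exist for $r\le nk$.* Take $nk$ general vectors $v_i$, divide them into $n$ groups of size $k$, and put $w_i=e_j$ in group $j$. Then $T^\perp=\bigoplus_j L_j$, where $L_j$ consists of the forms that are singular on group $j$ and vanish on the other groups.

By Theorem 3.3 and Lemma 4.2(a), $\dim L_j=N_{m,d}-k(m+n-1)>0$. This gives (R1). The same results show that some member of $L_j$ has nodes on group $j$. By Lemma 4.2(b), for each $v_i$ outside group $j$, some member of $L_j$ is nonsingular at $v_i$.

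Let $v_i$ lie in group $j$, and let $(y,z)$ lie in the common kernel. Taking $\Phi=w^{(j)}F$ with $F\in L_j$ nodal gives $H_F(v_i)y=0$, so $y\in\mathbb Cv_i$. Taking $\Phi=w^{(l)}F$ with $l\ne j$ and $F\in L_l$ gives $z^{(l)}\nabla F(v_i)=0$, so $z^{(l)}=0$. This is (R2).

*Step 2: $X$ is $r$-identifiable for $r\le nk$.* Let $\sigma$ be the closure of the set of sums of $r$ elements of $X$. By (R1), $\dim\sigma=\dim X^r$. Hence a general $f\in\sigma$ is a smooth point, and all its decompositions are rigid. At each of them, the addition map $X^r\to\sigma$ is locally biholomorphic.

Suppose $f=\sum x_i=\sum x_i'$, and put $T=T_f\sigma$. For small $t$, the point
$$f+tx_1'=(1+t)x_1'+x_2'+\dots+x_r'$$
lies in $\sigma$ and still has tangent space $T$. Write it as $\sum w_i(t)\otimes v_i(t)^d$ near the first decomposition. Every $\Phi\in T^\perp$ is critical at $(v_i(t),w_i(t))$. Differentiating and using (R2), we get $\dot v_i\in\mathbb Cv_i$ and $\dot w_i\in\mathbb Cw_i$. Therefore $x_1'=\sum c_ix_i$ for some scalars $c_i$.

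Choose $\xi\in\operatorname{End}V$ with kernel $\mathbb Cv_1'$, and let it act on $S^dV$ as a derivation. We obtain
$$0=\sum_i c_i\,w_i\otimes v_i^{d-1}(\xi v_i).$$
By (R1), $c_i\,\xi v_i=0$ for all $i$. Also by (R1), no two $v_i$ are proportional. So $x_1'$ is a multiple of a single $x_i$, and the same holds for every $x_j'$. The two tuples are linearly independent and have the same sum, so they agree up to order.

*Step 3: lower degrees.* Consider a general sum of $r\le n\min(k,N_{m,a_1})$ elements of $\widehat Y_{\mathbf a}$. By Step 2, its last component determines the lines $\mathbb Cv_i$ and $\mathbb Cw_i$. The tensors $w\otimes v^{a_j}$ span a space of dimension $nN_{m,a_j}\ge r$, so $r$ general ones are independent. Hence all coefficients are determined.

This proves part 1 over $\mathbb C$. A proper complex algebraic set of parameters cuts out a proper real one, so part 1 holds over $\mathbb R$ too.

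*Step 4: large ranks.* If $r>nN_{m,a_1}$, any $r$ nonzero terms admit a nontrivial relation $\sum\mu_i\,w_i\otimes v_i^{a_1}=0$. Replacing $c_{1,i}$ by $c_{1,i}+t\mu_i$ gives infinitely many decompositions, over either field. ∎

It remains to prove Theorem 3.3. Let $\kappa_{m,d}$ be the largest $k$ with $mk<N_{m,d}$. It suffices to treat $k=\kappa_{m,d}$, together with $k=\kappa_{m,d}-1$ in the three exceptional cases. Binary forms are settled by prescribing double roots, which also gives $\delta(2,d,k)=\max(0,d+1-2k)$.

### 4.3. Cubics

Write $k_m=\kappa_{m,3}$. Then $k_3=3$, $k_4=4$, $k_5=6$, and $k_m=k_{m-3}+m$ for $m\ge6$.

A cubic is singular at $e_1,\dots,e_m$ exactly when it is a combination of squarefree monomials. These are $m^2$ independent conditions. Such a cubic has a node at $e_m$ exactly when the coefficient of $x_m$ is a nondegenerate quadric in the other variables.

For $m=3,4,5$, a general tuple is projectively equivalent to $e_1,\dots,e_m$, together with $(1,1,1,1,1)$ when $m=5$. Lemma 4.1 applies to the respective forms
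$$x_1x_2x_3,\qquad \sum_{i<j<l}x_ix_jx_l,\qquad (x_1-x_2)(x_5-x_3)x_4+(x_3-x_4)(x_5-x_2)x_1 .$$

Now let $m\ge6$ and $s=k_{m-3}$. Choose general $b_1,\dots,b_m\in\mathbb C^3$ and put
$$U=\Big\{x:\sum_l x_lb_l=0\Big\},\qquad \ell_{ij}=\det\Big(b_i,b_j,\sum_l x_lb_l\Big),\qquad F_{ij}=x_ix_j\ell_{ij}.$$
The linear form $\ell_{ij}$ lies in the three-dimensional space $U^\perp$ and involves exactly the variables other than $x_i,x_j$. So $F_{ij}$ lies in the space $M$ of squarefree cubics vanishing on $U$, and
$$\nabla F_{ij}(z)=z_iz_j\,\ell_{ij}\qquad(z\in U). \tag{2}$$

Regard the pairs $ij$ as edges on the vertex set $[m]=\{1,\dots,m\}$. The form $\ell_{ij}$ represents the line through $[b_i]$ and $[b_j]$ in $\mathbb P^2$. Hence three distinct edges give independent forms unless all three share a vertex. For $S\subset[m]$ with $|S|\ge4$, a general vector of $U_S=U\cap\mathbb C^S$ has support exactly $S$.

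**Lemma 4.3.** For general $z_1,\dots,z_s\in U$, the map
$$M\to(U^\perp)^s,\qquad F\mapsto(\nabla F(z_t))_t$$
is onto. If $m\ge7$, its kernel contains a form $F$ such that $\nabla F:U\to U^\perp$ is a submersion at every $z_t$.

*Proof.* A *schedule* is a sequence of pairs $(S_t,E_t)$ with the following properties:

- $S_t\subset[m]$ has at least four elements;
- $E_t$ consists of three edges inside $S_t$, not all through one vertex;
- no edge of $E_t$ lies inside an earlier set $S_{t'}$.

Take $z_t$ general in $U_{S_t}$. By (2), the forms $F_e$ with $e\in\bigcup E_t$ give a block triangular matrix with invertible diagonal blocks. So a schedule of length $s$ proves surjectivity.

*Starting schedules.* For $m=7,8,9$, use the following edge-disjoint triangles.

| $m$ | triangles | four unused edges |
|---|---|---|
| 7 | $123,\ 145,\ 246$ | $16,\ 25,\ 34,\ 56$ |
| 8 | $123,\ 145,\ 246,\ 167,\ 257$ | $34,\ 35,\ 47,\ 56$ |
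| 9 | $\{i,i+1,i+3\}$ modulo $8$ | $15,\ 26,\ 37,\ 48$ |

For each triangle, let $E_t$ be its edges and let $S_t$ be its vertices together with $m$. Finish with $S_s=[m]$ and any three of the four unused edges. The lengths are $4,6,9$, as required.

*Extension.* Given a schedule on $[p]$, add three vertices $\alpha,\beta,\gamma$ and append $p$ pairs. For $1\le j<p$ take
$$S_j=\{j,j+1,\alpha,\eta\},\qquad E_j=\{j\eta,\ (j+1)\eta,\ (j+1)\alpha\},$$
where $\eta=\beta$ for odd $j$ and $\eta=\gamma$ for even $j$. Let $S_p$ be the whole vertex set.

- If $p$ is odd, take $E_p=\{1\gamma,\ \beta\gamma,\ p\beta\}$.
- If $p$ is even, replace $S_{p-1}$ by $\{2,p,\beta,\gamma\}$ and $E_{p-1}$ by the triangle $p\beta\gamma$. Take $E_p=\{1\gamma,\ (p-1)\beta,\ p\alpha\}$.

The result is a schedule. Since $k_p=k_{p-3}+p$, this covers all $m\ge10$. Starting from the empty schedule on $[3]$, it also covers $m=6$.

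*Submersion.* First let $m\in\{7,8,9\}$ and $z=z_s$. The four unused edges form a forest, so the map $\mu=(x_ix_j)_{ij}:\mathbb C^m\to\mathbb C^4$ that they define is a submersion at $z$. Its differential does not kill $z$, and $U$ is a general subspace through $z$ of dimension at least $4$. So $\mu|_U$ is a submersion at $z$.

Any three of the four forms $\ell_e$ are independent, so they satisfy a relation $\sum\theta_e\ell_e=0$ with every $\theta_e\neq0$. Put
$$F=\sum_e\theta_eF_e/\mu_e(z).$$
By (2), $\nabla F$ vanishes at all the $z_t$. On $U$ it is $\mu$ followed by a surjective linear map, so it is a submersion at $z$.

For $m\ge10$, begin with this $F$ for the starting schedule on $[p_0]$, where $p_0\in\{7,8,9\}$. Cancel its differential at each later $z_t$ in turn, using the $F_e$ with $e\in E_t$. This does not affect the earlier points or the restriction of $\nabla F$ to $U_{[p_0]}$.

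We thus have a submersion at one point. As in Lemma 4.1(a), this persists for general tuples and then holds at all points by symmetry. ∎

*Regularity.* The $N_{m-3,3}$ monomials $x_ix_jx_l$ with $i<j<l<m$ are independent on $U$. To see this, evaluate them at the vectors of $U$ with supports $\{i,j,l,m\}$. So every cubic on $U$ is the restriction of a squarefree cubic.

By induction on $m$, general $z_1,\dots,z_s\in U$ impose $(m-3)s$ independent conditions on these restrictions. By Lemma 4.3, they impose $3s$ more on $M$. Hence $P=(e_1,\dots,e_m,z_1,\dots,z_s)$ satisfies
$$\dim K_3(P)=N_{m,3}-mk_m, \tag{3}$$
and $(m,3,k_m)$ is regular.

*Nodes for $m\ge7$.* A general member of $M$ has a node at $e_m$, because $\sum_{i<j<m}F_{ij}/\ell_{ij}(e_m)$ has one. Perturb the form $F$ of Lemma 4.3 to such a member $F'$. By the implicit function theorem, $\nabla F'$ vanishes at points $z_t'\in U$ close to the $z_t$. Equality (3) is an open condition, so it holds for these points. Now Lemma 4.1(a) applies.

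*The triple $(6,3,8)$.* Take the points $e_1,\dots,e_6$, $(1,1,1,1,0,0)$ and $(c,1,1)$, with $c\in\mathbb C^4$ general. Differentiation and Euler's identity show that the cubics singular at them are exactly
$$x_5Q'+x_6Q+x_5x_6\ell,\qquad \ell=-\nabla(Q+Q')(c).$$
Here $Q$ and $Q'$ are quadrics in $x_1,\dots,x_4$ through the six general points $e_1,\dots,e_4,(1,1,1,1),c$. This space of cubics has dimension $8=N_{6,3}-48$.

By Lemma 4.2(a), we may take $Q$ nondegenerate, and then choose $Q'$ to make $\ell$ any linear form vanishing at $c$. For general such $\ell$, the quadric $Q+x_5\ell$ is nondegenerate. This gives a node at $e_6$ and completes the case $d=3$.

### 4.4. Raising the degree

**Lemma 4.4.** Let $m\ge3$, $d\ge4$ and $k=s+\varepsilon+h$, with $0\le\varepsilon\le m-1$. Put
$$A=N_{m,d-1}-mh-(m-1)\varepsilon-s,\qquad B=\max\big(0,\ \delta(m-1,d,s)-\varepsilon\big).$$
Assume that $A\ge0$ and that

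(i) $(m,d-1,h+\varepsilon)$ is nodal;

(ii) $\delta(m,d-2,h)=0$.

Then $\delta(m,d,k)\le A+B$. If equality holds and $A>0$, then $(m,d,k)$ is nodal.

*Proof.* Use coordinates $(x,y)\in\mathbb C^{m-1}\times\mathbb C$. For $t\neq0$, let $P_t$ consist of $s$ points $(z_i,0)$, $\varepsilon$ points $(c_i,t^2)$ and $h$ points $p_i$, with all $z_i,c_i,p_i$ general. Write a form of degree $d$ as
$$F=t^3G(x)+yC(x,y).$$
By Euler's identity, $F$ is singular at $(c_i,t^2)$ exactly when $\nabla_xF$ and $F-y\,\partial_yF$ vanish there. So $F\in K_d(P_t)$ is equivalent to the linear system
$$\begin{aligned}
&\nabla G(z_i)=0, && C(z_i,0)=0,\\
&G(c_i)=t\,\partial_yC(c_i,t^2), && \nabla_xC(c_i,t^2)=-t\,\nabla G(c_i),\\
& && \nabla(t^3G+yC)(p_i)=0.
\end{aligned}$$
At $t=0$ the two columns decouple, and the last equation becomes $\nabla C(p_i)=0$. By Lemma 4.2(a), the solutions $G$ form a space of dimension $B$.

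Let $L$ be the space of forms $C$ with $\nabla C(p_i)=0$ and $\nabla_xC(c_i,0)=0$. Any $\varepsilon\le m-1$ points lie in a hyperplane, so the $p_i$ and $(c_i,0)$ are general up to a change of coordinates. By (i) and Lemma 4.1(b), $\dim L=A+s$, and a general member of $L$ has a node at $p_1$.

By (ii), no nonzero member of $L$ is divisible by $y$. So $L$ restricts injectively to the hyperplane $y=0$, and we may apply Lemma 4.2(a) there. The solutions $C$ form a space of dimension $A$. If $A>0$, one of them, say $C_0$, has a node at $p_1$.

Semicontinuity now gives $\dim K_d(P_t)\le A+B$ for small $t\neq0$. If $\delta(m,d,k)=A+B$, the system has constant rank near $t=0$. So the solution $(0,C_0)$ extends to small $t$, and the corresponding forms $F$ tend to $yC_0$. They have a node at $p_1$, and Lemma 4.1(a) applies. ∎

Combining this with Lemma 4.1(b) gives two conclusions when $A>0$:

- **(C1)** If $A+B=N_{m,d}-mk$, then $(m,d,k)$ is nodal.
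- **(C2)** If $A+B>N_{m,d}-mk$, then $\delta(m,d,k)<A+B$.

### 4.5. End of the proof of Theorem 3.3

We use induction on $m+d$, with $m\ge3$ and $d\ge4$. Put $\lambda_{m,d}=N_{m,d}-m\kappa_{m,d}$, so that $1\le\lambda_{m,d}\le m$. Choose
$$k=\kappa_{m,d},\qquad s=\kappa_{m-1,d},\qquad \varepsilon=\max(0,\ \lambda_{m-1,d}-\lambda_{m,d}+1),\qquad h=k-s-\varepsilon.$$
Then $\varepsilon\le m-1$, and $\varepsilon=0$ whenever $m\mid N_{m,d}$. By induction, $B=\lambda_{m-1,d}-\varepsilon$. Also
$$A=\max(1,\ \lambda_{m,d}-\lambda_{m-1,d}),\qquad A+B=N_{m,d}-mk.$$
By (C1), it remains to check (i) and (ii).

*Condition (i).* Since $N_{m-1,d}>(m-1)^2$, we have $s\ge m-1\ge\varepsilon$. Therefore
$$N_{m,d-1}-m(h+\varepsilon)=A+s-\varepsilon>0.$$
For $(m,d)=(3,7),(4,5),(6,4)$ we have $h+\varepsilon=8,7,7$, so the triple in (i) is never in $\mathcal E$. Thus (i) holds by induction.

*Condition (ii).* For $d=4$ it holds when $h\ge m$. For $d\ge5$, induction and Lemma 4.2(b) show that it holds when
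$$h\ge\kappa_{m,d-2}+\lambda_{m,d-2}/2. \tag{4}$$
We estimate $h$ using $N_{m,d}/m-1\le\kappa_{m,d}<N_{m,d}/m$.

**Case $d=4$, $m\ge5$, $m\ne8$.** Here $h\ge\lfloor(m+1)(m+2)/8\rfloor-\varepsilon$. This is at least $m$ for $m\ge13$. It is also at least $m$ for $m=5,6,7,9,11$, where $\varepsilon=0$, and for $m=10,12$, where $\varepsilon=5,3$.

**Case $d\ge5$, $m\ge4$.** Here $h-\kappa_{m,d-2}\ge\lfloor\Delta\rfloor-\varepsilon$, where
$$\Delta=\frac{N_{m,d}-N_{m,d-2}}m-\frac{N_{m-1,d}}{m-1}=\frac{(m-2)(d-1)}{m(m-1)d}\,N_{m-1,d-1}.$$
So (4) holds if $\lfloor\Delta\rfloor\ge\varepsilon+m/2$. The number $\Delta$ increases with $d$. At $d=5$ it equals $(m-2)(m+1)(m+2)/30$, which suffices for $m\ge7$. At $(m,d)=(4,8),(5,6),(6,6)$ it equals $21/4,\ 7,\ 14$, which also suffices. At $(4,5),(4,6),(4,7),(6,5)$ we have $\varepsilon=0$, and the inequality holds again.

Only $(5,5)$ remains, where $h=8$. A squarefree cubic in five variables that is singular at $(1,1,1,1,1)-e_j$ contains no monomial omitting $x_j$. Imposing this for $j=3,4,5$ leaves only $x_3x_4x_5$, which is not singular at those points. Hence $\delta(5,3,8)=0$.

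**Case $m=3$, $d\ge5$, $d\ne6,9$.** Inequality (4) holds when $3h>N_{3,d-2}$, and
$$3h-N_{3,d-2}=\lceil d/2\rceil-2\varepsilon-A.$$
We always have $2\varepsilon+A\le5$. If $3\nmid d$, then $\varepsilon=0$ and $A\le2$. So the difference is positive.

*The remaining pairs* are $(3,4),(3,6),(3,9),(4,4)$ and $(8,4)$.

The triples $(3,4,4)$, $(3,6,8)$ and $(4,4,7)$ satisfy $k+m-1=N_{m,d/2}$. By Lemma 4.2(a), there are $m-1$ forms of degree $d/2$ through $k$ general points whose differentials at $p_1$ are independent. The sum of their squares has a node at $p_1$, so these triples are nodal.

For the rest, apply Lemma 4.4, (C1) and (C2) as follows.

| $(m,d,k)$ | $(s,\varepsilon,h)$ | $A$ | $B$ | $N_{m,d}-mk$ | conclusion |
|---|---|---|---|---|---|
| $(3,6,9)$ | $(3,0,6)$ | 0 | 1 | 1 | regular |
| $(3,9,18)$ | $(5,0,13)$ | 1 | 0 | 1 | nodal |
| $(4,4,8)$ | $(4,0,4)$ | 0 | 3 | 3 | regular |
| $(5,4,14)$ | $(9,0,5)$ | 1 | $\le1$ | 0 | $\delta\le1$ |
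| $(6,4,21)$ | $(14,1,6)$ | 1 | 0 | 0 | $\delta=0$ |
| $(7,4,30)$ | $(21,0,9)$ | 0 | 0 | 0 | $\delta=0$ |
| $(8,4,41)$ | $(30,0,11)$ | 2 | 0 | 2 | nodal |

In every row, (i) holds by induction. Condition (ii) holds because $3h>N_{3,d-2}$ in the first two rows and $h\ge m$ in the others. In each of the last four rows, $B$ comes from the row above. For the fourth row, this uses $\delta(4,4,9)\le1$, which follows from the third row and Lemma 4.2(b).

This proves Theorem 3.3, and with it Theorem 3.1 and Corollary 3.2. ∎
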